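\documentclass[a4paper,twoside]{article}
\usepackage{amsthm,amsmath,amssymb,xspace}
\usepackage[ruled,algo2e]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\Pb}{\mbox{\rm (P)}\xspace}
\newcommand{\uad}{U_{\rm ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\NN}{\mathcal{N}}

\title{Semismooth Newton methods for sparse semilinear elliptic control problems without strict complementarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The semismooth Newton method for box constrained sparse control of a semilinear elliptic equation is known to converge superlinearly under the no-gap second order sufficient condition together with strict complementarity. We prove that the second hypothesis cannot simply be deleted, and we identify the second order condition that governs the method. We then remove the hypothesis by rounding the adjoint state before each step. Under the no-gap condition alone, the resulting method converges superlinearly with one linear system per iteration. A variant of it converges quadratically and can be started at any admissible control.
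\end{abstract}

\section{Introduction}
\label{S1}

Let $\Omega\subset\mathbb R^n$, $n\le3$, be a bounded Lipschitz domain with boundary $\Gamma$. This paper deals with the problem
\[
\Pb\qquad \min_{u\in\uad}J(u):=F(u)+\gamma\int_\Omega|u|\dx,\qquad
F(u)=\int_\Omega L(x,y_u)\dx+\frac\kappa2\int_\Omega u^2\dx,
\]
where $\uad=\{u\in L^2(\Omega):\alpha\le u\le\beta\text{ a.e.}\}$ and the state $y_u$ solves
\[
Ay+f(x,y)=u\ \text{ in }\Omega,\qquad y=0\ \text{ on }\Gamma .
\]
The constants satisfy $\kappa>0$, $\gamma\ge0$ and $-\infty\le\alpha<\beta\le\infty$, with $\alpha<0<\beta$ whenever $\gamma>0$. The hypotheses on $A$, $f$ and $L$ are listed in Section \ref{S2}.

Every local solution $\bar u$ of \Pb is a zero of a semismooth mapping $\Phi$. The semismooth Newton method computes $u_{k+1}$ from $M_k(u_{k+1}-u_k)=-\Phi(u_k)$, where $M_k$ is a generalized derivative of $\Phi$ at $u_k$. Local superlinear convergence follows from a uniform bound for $M_k^{-1}$, and the issue is to deduce this bound from a natural hypothesis on $\bar u$.

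In \cite{HIK,Pieper,Stadler} the bound comes from the coercivity of $F''(\bar u)$ on all of $L^2(\Omega)$. Casas and Mateos \cite{CM} replaced this by two hypotheses: the positivity of $F''(\bar u)$ on the critical cone $C_{\bar u}$, which is the no-gap second order sufficient condition, and strict complementarity. The journal version of their paper also obtains a quadratic rate under further assumptions. The same two hypotheses underlie the abstract theory in \cite{Casas} and the quadratic convergence of the SQP method in \cite{CM2,CM3}. Earlier SQP results such as \cite{Tr} assume coercivity on a larger subspace instead. Global convergence with a superlinear rate is proved in \cite{Wachsmuth} for strongly convex problems.

Our goal is to decide whether the no-gap condition suffices by itself. For the standard method it does not. Let $T_{\bar u}$ be the linear span of $C_{\bar u}$. Positivity of $F''(\bar u)$ on $T_{\bar u}$ is equivalent to the uniform invertibility of the generalized derivatives (Theorem \ref{T3.3}). Under a mild nondegeneracy assumption, nonnegativity on $T_{\bar u}$ is necessary for the method to be well defined near $\bar u$ (Theorem \ref{T3.4}). In Example 1 the no-gap condition holds, and yet the iterates leave $\bar u$ for good from an open set of initial points whose closure contains $\bar u$.

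The answer becomes positive after a small change. Before each step, we round the adjoint state to a kink of the projection formula wherever it is closer to that kink than a multiple of the residual. The algorithm finds the multiple by itself. Assuming only the no-gap condition at $\bar u$, we prove the following.
\begin{itemize}
\item With one linear system per iteration, the method converges locally and superlinearly in $L^q(\Omega)$ for every $q\in[2,\infty]$ (Theorem \ref{T4.3}).
\item If the second derivatives of $f$ and $L$ are locally Lipschitz and each linearization is used for several steps, then
$\|u_{k+1}-\bar u\|_{L^\infty(\Omega)}\le C\|u_k-\bar u\|_{L^2(\Omega)}^2$
(Theorem \ref{T4.4}). Nothing is assumed about the level sets of the adjoint state. Example 2 shows that the standard method need not have any order greater than one, even under the hypotheses of \cite{CM}.
\item With a descent safeguard, the quadratic rate holds from any admissible initial point with bounded level set, as soon as $\bar u$ is an accumulation point of the iterates (Theorem \ref{T4.5}).
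\end{itemize}

Several ingredients have finite dimensional precedents. There, SQP converges quadratically without strict complementarity \cite{Bonnans}, and the invertibility of generalized Jacobians is tied to strong second order conditions; see \cite{OM} and its references. Thresholds based on the residual identify the weakly active constraints \cite{FFK}, and fixing those constraints gives Newton methods that need very weak hypotheses \cite{DIS}. A correction that precedes the Newton step also appears in \cite{DFL,GO}. In function space, enlarged active sets and smoothing steps go back to \cite{KS,UU}. The new obstacle is that the inactive values of the adjoint state accumulate at the kinks, so the active set is in general never identified. A threshold like the square root of the residual, which works in finite dimensions, then gives no superlinear estimate. The threshold has to be comparable to the unknown error, and we give a computable test that enforces this.

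Section \ref{S2} contains the assumptions and the consequences of the optimality conditions that we need. The standard method is studied in Section \ref{S3} and the modified one in Section \ref{S4}. Section \ref{S5} comments on the implementation and presents the two examples.

\section{Assumptions and first and second order analysis}
\label{S2}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$, and $L^2(E)$ for the functions of $L^2(\Omega)$ that vanish outside $E$. We put $Y=H^1_0(\Omega)\cap C(\bar\Omega)$. The assumptions of \cite{CM}, which are in force throughout, are the following.

(A1) $Ay=-\sum_{i,j}\partial_{x_j}(a_{ij}\partial_{x_i}y)+a_0y$ is uniformly elliptic, with coefficients in $L^\infty(\Omega)$ and $a_0\ge0$.

(A2) $f$ is a Carath\'eodory function of class $C^2$ in $y$, with $f_y\ge0$ and $f(\cdot,0)\in L^{\bar p}(\Omega)$ for some $\bar p>n/2$, $\bar p\ge1$. On every set $\Omega\times[-M,M]$, the functions $f_y$ and $f_{yy}$ are bounded, and $f_{yy}$ is continuous in $y$ uniformly with respect to $(x,y)$.

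(A3) $L$ is a Carath\'eodory function of class $C^2$ in $y$, with $L(\cdot,0)\in L^1(\Omega)$. On every set $\Omega\times[-M,M]$, $|L_y|$ is dominated by a function of $L^{\bar p}(\Omega)$, and $L_{yy}$ is bounded and continuous in $y$ uniformly with respect to $(x,y)$.

The next assumption is used only for rates of convergence, and only where it is mentioned.

(A4) On every set $\Omega\times[-M,M]$, $f_{yy}$ and $L_{yy}$ are Lipschitz in $y$, uniformly in $x$.

Let $S_u$ be the solution operator of the Dirichlet problem for $A+f_y(\cdot,y_u)$ and $S_u^*$ its adjoint. The adjoint state is $G(u)=\varphi_u=S_u^*L_y(\cdot,y_u)$. We set
\[
m_u=L_{yy}(\cdot,y_u)-\varphi_uf_{yy}(\cdot,y_u),\qquad K_u=S_u^*\,m_u\,S_u .
\]
We quote the following facts from \cite[Theorems 2.1--2.3, Lemma 2.4]{CM}.

\begin{theorem}\label{T2.1}
The mappings $u\mapsto y_u$ and $G$ are of class $C^1$ from $L^2(\Omega)$ to $Y$ and Lipschitz on bounded sets, and $G'(u)=K_u$. The operators $S_u,S_u^*:L^2(\Omega)\to Y$ are uniformly bounded for $u$ in bounded sets. The functional $F$ is of class $C^2$, with
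\[
F'(u)v=(\varphi_u+\kappa u,v),\qquad F''(u)(v,w)=(K_uv+\kappa v,w).
\]
\end{theorem}

Given $\bar u\in L^2(\Omega)$, we write $\bar\varphi=\varphi_{\bar u}$ and $\bar K=K_{\bar u}$, we denote by $B_\delta$ the open ball of $L^2(\Omega)$ with center $\bar u$ and radius $\delta$, and we put
\[
D(u)=\|\varphi_u+K_u(\bar u-u)-\bar\varphi\|_\infty .
\]

\begin{lemma}\label{L2.2}
The operator $K_u$ is self-adjoint in $L^2(\Omega)$ and compact from $L^2(\Omega)$ to $C(\bar\Omega)$. Uniformly for $u$ in bounded sets,
\begin{equation}\label{E2.1}
\|K_uv\|_\infty\le C\|v\|_1\qquad\forall v\in L^2(\Omega).
\end{equation}
Moreover $D(u)=o(\|u-\bar u\|_2)$ as $u\to\bar u$, and $D(u)=O(\|u-\bar u\|_2^2)$ under {\rm(A4)}.
\end{lemma}

\begin{proof}
Symmetry is clear, and compactness follows from that of $S_u:L^2(\Omega)\to L^2(\Omega)$. Transposing $\|S_u^*w\|_\infty\le C\|w\|_2$ gives $\|S_uv\|_2\le C\|v\|_1$, and hence \eqref{E2.1}. The first estimate of $D$ holds because $G$ is of class $C^1$. Under (A4), $m_u$ and $f_y(\cdot,y_u)$ are locally Lipschitz functions of $u$ with values in $L^\infty(\Omega)$. Since $S_u-S_{u'}=S_u[f_y(\cdot,y_{u'})-f_y(\cdot,y_u)]S_{u'}$, and similarly for the adjoints, $G'$ is locally Lipschitz. This gives the second estimate.
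\end{proof}

For $t\in\mathbb R$, let $\psi(t)$ be the minimizer of $s\mapsto ts+\frac\kappa2s^2+\gamma|s|$ in $[\alpha,\beta]$. Define
\[
\II=(-\gamma-\kappa\beta,-\gamma)\cup(\gamma,\gamma-\kappa\alpha)\ \text{ if }\gamma>0,\qquad
\II=(-\kappa\beta,-\kappa\alpha)\ \text{ if }\gamma=0 .
\]
The function $\psi$ is continuous, with slope $-1/\kappa$ in $\II$ and slope $0$ outside $\bar\II$. Its kinks form the finite set $\ZZ=\partial\II$, and each kink has $\II$ on exactly one side. We set
\[
\Phi(u)=u-\psi(\varphi_u)
\]
and call $\bar u$ \emph{stationary} if $\Phi(\bar u)=0$. For such a control we define
\[
\JJ_{\bar u}=\{x\in\Omega:\bar\varphi(x)\in\II\},\quad
\Sigma_{\bar u}=\{x\in\Omega:\bar\varphi(x)\in\ZZ\},\quad
T_{\bar u}=L^2(\JJ_{\bar u}\cup\Sigma_{\bar u}).
\]
By \cite[Lemma 2.10]{CM}, the critical cone $C_{\bar u}$ consists of the functions $v\in T_{\bar u}$ such that $v\le0$ where $\bar\varphi$ is a left end point of a component of $\II$, and $v\ge0$ where $\bar\varphi$ is a right end point. In particular $L^2(\JJ_{\bar u})\subset C_{\bar u}\subset T_{\bar u}$. Strict complementarity means that $|\Sigma_{\bar u}|=0$. We will compare the no-gap condition
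\begin{equation}\label{SSC}
F''(\bar u)v^2>0\qquad\forall v\in C_{\bar u}\setminus\{0\}
\end{equation}
with the strong condition
\begin{equation}\label{SSSC}
F''(\bar u)v^2>0\qquad\forall v\in T_{\bar u}\setminus\{0\}.
\end{equation}
They coincide under strict complementarity. The next result is proved in \cite{CHW}; see also \cite[Theorem 2.5, Corollary 2.6]{CM}.

\begin{theorem}\label{T2.3}
A local solution $\bar u$ of \Pb is stationary and satisfies $F''(\bar u)v^2\ge0$ for all $v\in C_{\bar u}$. If $\bar u$ is stationary and \eqref{SSC} holds, there are $\nu,\delta>0$ such that $J(u)\ge J(\bar u)+\frac\nu2\|u-\bar u\|_2^2$ for all $u\in\uad\cap B_\delta$.
\end{theorem}

Condition \eqref{SSC} also yields an error bound, by a standard compactness argument.

\begin{lemma}\label{L2.4}
Let $\bar u$ be stationary and satisfy \eqref{SSC}. There are $\delta_0,c_0>0$ such that
\[
\|v\|_2\le c_0\|\bar u+v-\psi(\bar\varphi+\bar Kv)\|_2\qquad\text{if }\|v\|_2\le\delta_0 .
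\]
\end{lemma}

\begin{proof}
Otherwise there are $t_j\downarrow0$ and $w_j$ with $\|w_j\|_2=1$ such that
\[
w_j-\frac{\psi(\bar\varphi+t_j\bar Kw_j)-\psi(\bar\varphi)}{t_j}\to0\quad\text{in }L^2(\Omega).
\]
Along a subsequence, $w_j\rightharpoonup w$ and $\bar Kw_j\to\xi:=\bar Kw$ uniformly. The quotients are uniformly bounded and converge pointwise to the directional derivative $\psi'(\bar\varphi;\xi)$. Hence $w_j\to w$ strongly, $\|w\|_2=1$ and $w=\psi'(\bar\varphi;\xi)$. This means that $w=-\xi/\kappa$ in $\JJ_{\bar u}$, that $w=\min\{-\xi/\kappa,0\}$ where $\bar\varphi$ is a left end point, that $w=\max\{-\xi/\kappa,0\}$ where it is a right end point, and that $w=0$ elsewhere. Thus $w\in C_{\bar u}$ and $F''(\bar u)w^2=(\xi+\kappa w,w)=0$, contrary to \eqref{SSC}.
\end{proof}

All the linear systems in this paper have the same form. For a measurable function $\theta:\Omega\to[0,1]$ we define
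\[
M(u,\theta)v=v+\frac1\kappa\,\theta K_uv,\qquad
\lambda(u,\theta)=\kappa+\min_{\|v\|_2\le1}\big(K_u(\sqrt\theta v),\sqrt\theta v\big).
\]
The minimum is attained because $K_u$ is compact. Norms of operators without subscript are those of $\mathcal L(L^2(\Omega))$.

\begin{lemma}\label{L2.5}
{\rm(i)} $\lambda(u,\theta)$ is nonincreasing in $\theta$. For $u,u'$ in a bounded set,
\[
|\lambda(u,\theta)-\lambda(u',\theta')|+\|M(u,\theta)-M(u',\theta')\|
\le C\big(\|K_u-K_{u'}\|+\|\theta-\theta'\|_1^{1/2}\big).
\]
{\rm(ii)} If $\lambda(u,\theta)>0$, then $M(u,\theta)$ is invertible and $\|M(u,\theta)^{-1}\|\le1+\|K_u\|/\lambda(u,\theta)$. If $\lambda(u,\theta)=0$, then $M(u,\theta)$ is not injective.

\noindent{\rm(iii)} $\lambda(u,\chi_E)>0$ if and only if $F''(u)$ is positive on $L^2(E)\setminus\{0\}$, and $\lambda(u,\chi_E)<0$ if and only if $F''(u)$ takes a negative value on $L^2(E)$.
\end{lemma}

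\begin{proof}
The set $\{\sqrt\theta v:\|v\|_2\le1\}$ grows with $\theta$, which gives the monotonicity. The estimate in (i) follows from \eqref{E2.1} and the inequalities
\[
\|(\sqrt\theta-\sqrt{\theta'})v\|_1\le\|\theta-\theta'\|_1^{1/2}\|v\|_2,\qquad
\|\theta-\theta'\|_2\le\|\theta-\theta'\|_1^{1/2}.
\]
The operator $Q=\kappa\,\mathrm{Id}+\sqrt\theta K_u\sqrt\theta$ is bounded from below by $\lambda(u,\theta)$. If $\lambda(u,\theta)\le0$, a minimizer $v$ has norm one and satisfies $Qv=\lambda(u,\theta)v$ and $\sqrt\theta v\ne0$. These two facts prove (iii). If $\lambda(u,\theta)=0$, then $M(u,\theta)\sqrt\theta v=\frac1\kappa\sqrt\theta Qv=0$. If $\lambda(u,\theta)>0$, then $M(u,\theta)^{-1}=\mathrm{Id}-\sqrt\theta Q^{-1}\sqrt\theta K_u$.
\end{proof}

\section{The standard semismooth Newton method}
\label{S3}

Let $\Theta(u)$ be the set of measurable functions $\theta$ with $\chi_\II(\varphi_u)\le\theta\le\chi_{\bar\II}(\varphi_u)$, and let $\partial\Phi(u)=\{M(u,\theta):\theta\in\Theta(u)\}$. By \cite[Lemma 3.3]{CM}, $\Phi$ is semismooth, that is,
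\begin{equation}\label{E3.1}
\sup_{M\in\partial\Phi(u)}\|\Phi(u)-\Phi(\bar u)-M(u-\bar u)\|_2=o(\|u-\bar u\|_2)\quad\text{as }u\to\bar u .
\end{equation}
The standard method is
\begin{equation}\label{E3.2}
M(u_k,\theta_k)(u_{k+1}-u_k)=-\Phi(u_k),\qquad\theta_k\in\Theta(u_k).
\end{equation}
The choice made in \cite{CM} is $\theta_k=\chi_\II(\varphi_{u_k})$. The first lemma restricts the possible limits of $\theta_k$, and the second one shows that every set allowed by it does occur.

\begin{lemma}\label{L3.1}
If $u_j\to u$ in $L^2(\Omega)$ and $\theta_j\in\Theta(u_j)$, there are $\tilde\theta_j\in\Theta(u)$ with $\|\theta_j-\tilde\theta_j\|_1\to0$. Consequently,
\[
\lambda(u,\chi_{\bar\II}(\varphi_u))\le\liminf_{j\to\infty}\lambda(u_j,\theta_j)\le\limsup_{j\to\infty}\lambda(u_j,\theta_j)\le\lambda(u,\chi_\II(\varphi_u)).
\]
\end{lemma}

\begin{proof}
Take $\tilde\theta_j=\theta_j$ where $\varphi_u\in\ZZ$ and $\tilde\theta_j=\chi_\II(\varphi_u)$ elsewhere. Since $\varphi_{u_j}\to\varphi_u$ uniformly, $\theta_j-\tilde\theta_j\to0$ almost everywhere. Apply dominated convergence and Lemma \ref{L2.5}(i).
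\end{proof}

\begin{lemma}\label{L3.2}
Let $\bar u$ be stationary, with $m_{\bar u}\ne0$ a.e.\ in $\Sigma_{\bar u}$. For every measurable set $E\subset\Sigma_{\bar u}$ there is a sequence $u_j\to\bar u$ such that
\[
\sup_{\theta\in\Theta(u_j)}\|\theta-\chi_{\JJ_{\bar u}\cup E}\|_1\to0 .
\]
\end{lemma}

\begin{proof}
We first show that the restrictions to $\Sigma_{\bar u}$ of the functions $\bar Kv$ are dense in $L^2(\Sigma_{\bar u})$. If $w\in L^2(\Sigma_{\bar u})$ is orthogonal to all of them, then $\bar Kw=0$. As $S_{\bar u}^*$ is injective, $z=S_{\bar u}w$ satisfies $m_{\bar u}z=0$, so $z=0$ a.e.\ in $\Sigma_{\bar u}$. Therefore $(w,z)=0$. Ellipticity gives $z=0$, and then $w=0$.

For $x\in\Sigma_{\bar u}$, choose $s(x)\in\{-1,1\}$ so that, for small $t>0$, the number $\bar\varphi(x)+ts(x)$ lies in $\II$ if $x\in E$ and outside $\bar\II$ otherwise. Take $v_j$ with $\|\bar Kv_j-s\|_{L^2(\Sigma_{\bar u})}\le1/j$. The set $N_j=\{x\in\Sigma_{\bar u}:s\bar Kv_j\le0\}$ has measure at most $j^{-2}$. We have $\varphi_{\bar u+tv_j}=\bar\varphi+t\bar Kv_j+o(t)$ uniformly. Hence, for every $x\notin N_j$, both $\chi_\II(\varphi_{\bar u+tv_j}(x))$ and $\chi_{\bar\II}(\varphi_{\bar u+tv_j}(x))$ are equal to $\chi_{\JJ_{\bar u}\cup E}(x)$ when $t>0$ is small. By dominated convergence, we may take $u_j=\bar u+t_jv_j$ with $t_j>0$ small enough.
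\end{proof}

\begin{theorem}\label{T3.3}
Let $\bar u$ be stationary and satisfy \eqref{SSC}. Consider the following statements.
\begin{itemize}
\item[\rm(a)] The strong condition \eqref{SSSC} holds.
\item[\rm(b)] There are $\delta,C>0$ such that, for all $u\in B_\delta$, every $M\in\partial\Phi(u)$ is invertible with $\|M^{-1}\|\le C$.
\item[\rm(c)] There are $\delta,C>0$ such that, for all $u\in B_\delta$, some $M\in\partial\Phi(u)$ is invertible with $\|M^{-1}\|\le C$.
\end{itemize}
Then {\rm(a)} and {\rm(b)} are equivalent. They imply that \eqref{E3.2} converges superlinearly to $\bar u$ from every nearby $u_0$, for any choice of $\theta_k$. If $m_{\bar u}\ne0$ a.e.\ in $\Sigma_{\bar u}$, the three statements are equivalent.
\end{theorem}

\begin{proof}
Under (a) we have $\lambda(\bar u,\chi_{\bar\II}(\bar\varphi))>0$. By Lemma \ref{L3.1}, $\lambda(u,\theta)$ has a positive lower bound for $u$ near $\bar u$ and $\theta\in\Theta(u)$, and (b) follows from Lemma \ref{L2.5}(ii). Writing $M_k=M(u_k,\theta_k)$, we get
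\[
u_{k+1}-\bar u=-M_k^{-1}[\Phi(u_k)-\Phi(\bar u)-M_k(u_k-\bar u)],
\]
so \eqref{E3.1} gives the superlinear convergence. Clearly (b) implies (c).

Suppose that (a) fails. Then $\lambda(\bar u,\chi_{\JJ_{\bar u}})>0\ge\lambda(\bar u,\chi_{\JJ_{\bar u}\cup\Sigma_{\bar u}})$. By Lemma \ref{L2.5}(i) and the intermediate value theorem, one of the sets $E=\{x\in\Sigma_{\bar u}:x_1<t\}$ satisfies $\lambda(\bar u,\chi_{\JJ_{\bar u}\cup E})=0$. The operator $\bar M=M(\bar u,\chi_{\JJ_{\bar u}\cup E})\in\partial\Phi(\bar u)$ is not injective, so (b) fails. If $m_{\bar u}\ne0$ a.e.\ in $\Sigma_{\bar u}$, take $u_j$ from Lemma \ref{L3.2}. Every sequence $M_j\in\partial\Phi(u_j)$ converges in norm to $\bar M$, so (c) fails as well.
\end{proof}

The sufficiency of (a) is implicit in \cite[Theorem 2.13, Remark 3.6]{CM}. The next theorem shows that more than a uniform bound is lost when $F''(\bar u)$ is indefinite on $T_{\bar u}$.

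\begin{theorem}\label{T3.4}
Let $\bar u$ be stationary and satisfy \eqref{SSC}, and suppose that $F''(\bar u)v^2<0$ for some $v\in T_{\bar u}$. Assume that, for some $\epsilon_0>0$, $|m_{\bar u}|\ge\epsilon_0$ a.e.\ in $\omega=\{x\in\Omega:\dist(\bar\varphi(x),\ZZ)<\epsilon_0\}$. Then every ball $B_\delta$ contains a control $u$ such that $\partial\Phi(u)$ consists of a single operator, and this operator is not invertible.
\end{theorem}

\begin{proof}
We may take $\delta$ so small that, for $u\in B_\delta$, $m_u\ne0$ a.e.\ in $\omega$ and $\{x\in\Omega:\varphi_u(x)\in\ZZ\}\subset\omega$.

\underline{Step 1.} For $u\in B_\delta$ and distinct points $x,x'\in\omega$, the map $v\mapsto(K_uv(x),K_uv(x'))$ is onto $\mathbb R^2$. Indeed, let $\varsigma$ be a linear combination of the Dirac measures at $x$ and $x'$ that annihilates the range of $K_u$. Define $\zeta\in L^2(\Omega)$ by $(\zeta,w)=\langle\varsigma,S_u^*w\rangle$. By \cite{Stampacchia}, $\zeta$ belongs to $W_0^{1,1}(\Omega)$ and solves $A\zeta+f_y(\cdot,y_u)\zeta=\varsigma$ in the sense of distributions. Since $S_u$ has dense range, $m_u\zeta=0$. Thus $\zeta=0$ in the open set $\omega$, and $\varsigma=0$.

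\underline{Step 2.} Apply Lemma \ref{L3.2} with $E=\emptyset$ and with $E=\Sigma_{\bar u}$, and then Lemma \ref{L3.1}. This gives $u^0,u^1\in B_{\delta/2}$ and $\epsilon\in(0,\delta/2)$ such that, for all $\theta\in\Theta(u)$,
\[
\lambda(u,\theta)>0\ \text{ if }\|u-u^0\|_2\le\epsilon,\qquad
\lambda(u,\theta)<0\ \text{ if }\|u-u^1\|_2\le\epsilon .
\]
Let $\{e_i\}_{i\ge1}$ be an orthonormal basis of $L^2(\Omega)$, and endow the compact set $[0,1]^{\mathbb N}$ with the product Lebesgue measure. For $s\in[0,1]$ and $\tau\in[0,1]^{\mathbb N}$ put
\[
u(s,\tau)=(1-s)u^0+su^1+\epsilon\sum_{i\ge1}2^{-i}\tau_ie_i\in B_\delta .
\]
Fix distinct $x,x'\in\omega$ and $z,z'\in\ZZ$, and consider the two equations
\[
\varphi_{u(s,\tau)}(x)=z,\qquad\varphi_{u(s,\tau)}(x')=z' .
\]
By Step 1, at every solution the Jacobian with respect to some pair $(\tau_i,\tau_l)$ is nonsingular. The solutions for which a given pair has this property form a $\sigma$-compact set. When the other coordinates of $\tau$ are fixed, the implicit function theorem shows that the corresponding points $(\tau_i,\tau_l)$ lie on countably many $C^1$ curves parametrized by $s$. By Fubini's theorem, the set of $\tau$ for which the equations hold for some $s$ is null.

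\underline{Step 3.} Let $E(s,\tau)=\{x\in\Omega:\varphi_{u(s,\tau)}(x)\in\ZZ\}$. The set of triples $(\tau,x,x')$ such that $x,x'\in E(s,\tau)$ for some $s$ is closed in $[0,1]^{\mathbb N}\times\omega\times\omega$. By Step 2 and Fubini's theorem, it is null. Hence there is $\tau$ such that $E(s,\tau)\times E(s,\tau)$ is null for \emph{every} $s\in[0,1]$. Along this segment, $\Theta(u(s,\tau))$ has a single element $\theta_s$. By Lemma \ref{L3.1}, $s\mapsto\lambda(u(s,\tau),\theta_s)$ is continuous. It changes sign, so it has a zero, and Lemma \ref{L2.5}(ii) concludes the proof.
\end{proof}

\begin{remark}
Under the assumption on $m_{\bar u}$, positivity of $F''(\bar u)$ on $T_{\bar u}$ is thus sufficient, and nonnegativity is necessary, for \eqref{E3.2} to be locally well defined and convergent. We do not decide the convergence of \eqref{E3.2} when $F''(\bar u)$ is semidefinite but not definite on $T_{\bar u}$. The methods of the next section cover this case too.
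\end{remark}

\section{A semismooth Newton method with a threshold}
\label{S4}

For $\rho\ge0$, let $\pi_\rho(t)$ be the point of $\ZZ$ closest to $t$ (the smaller one in case of a tie) if $\dist(t,\ZZ)\le\rho$, and let $\pi_\rho(t)=t$ otherwise. We describe the method for the equation $u=\psi(H(u))$, where $H$ is either $G$ or one of its linearizations
\[
G_a(u)=\varphi_a+K_a(u-a),\qquad a\in L^2(\Omega).
\]
The residual is $r_H(u)=\|u-\psi(H(u))\|_2$.

A \emph{trial} at $u$ with threshold $\rho$ is as follows. Put $\hat p=\pi_\rho(H(u))$ and $\JJ=\{x\in\Omega:\hat p(x)\in\II\}$, solve the linear system
\begin{equation}\label{E4.1}
w=\psi(\hat p)-\frac1\kappa\chi_\JJ\,(p-\hat p),\qquad p=H(u)+H'(u)(w-u),
\end{equation}
and set $u^+=\psi(p)\in\uad$. For $H=G$ and $\rho=0$, the function $w$ is the iterate of \cite{CM}. The trial is \emph{successful} if \eqref{E4.1} has a unique solution and
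\begin{equation}\label{E4.2}
r_H(u^+)\le\frac12\,r_H(u),\qquad\|H(u^+)-H(u)\|_\infty\le\frac\rho4 .
\end{equation}

\LinesNumbered
\begin{algorithm2e}[ht]
\caption{Semismooth Newton method with a threshold.}\label{Alg1}
\DontPrintSemicolon
Given $H$, $u_0\in L^2(\Omega)$ and $\varepsilon\ge0$, set $i=0$ and $\sigma=1$.\;
\While{$r_H(u_i)>\sigma\varepsilon$}{
Make a trial at $u_i$ with threshold $\rho=\sigma\,r_H(u_i)$.\;
If it is successful, set $u_{i+1}=u_i^+$ and $i=i+1$. Otherwise set $\sigma=2\sigma$.\;
}
\end{algorithm2e}

We use Algorithm \ref{Alg1} in two ways.
\begin{itemize}
\item[(I)] $H=G$ and $\varepsilon=0$.
\item[(II)] $H=G_a$, $u_0=a$ and $\varepsilon=\|\Phi(a)\|_2^2$. In this case we assume (A4).
\end{itemize}
Each trial divides $r_H(u_i)/\sigma$ at least by two. So in case (II) the loop always ends, at some $u_i$, and we define
\[
\NN(a)=\psi(G_a(u_i))\in\uad .
\]
This is an approximate stationary point of the SQP subproblem at $a$, which need not be convex.

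Up to and including Theorem \ref{T4.4}, $\bar u$ is a stationary point that satisfies \eqref{SSC}. We put
\[
\mu(t)=\big|\{x\in\Omega:0<\dist(\bar\varphi(x),\ZZ)\le t\}\big| .
\]
The set $\Sigma_{\bar u}$ does not contribute to $\mu$, so $\mu(t)\to0$ as $t\to0$ without any assumption. We also write
\[
b=\|H(\bar u)-\bar\varphi\|_\infty,\qquad D_H(u)=\|H(u)+H'(u)(\bar u-u)-\bar\varphi\|_\infty .
\]
For $H=G$ we have $b=0$ and $D_H(u)=D(u)$. For $H=G_a$ we have $b=D_H(u)=D(a)$.

\begin{lemma}\label{L4.1}
There are $\delta_1,\rho_1,c_1,c_2>0$ such that the following holds for all $a,u\in B_{\delta_1}$ and $H\in\{G,G_a\}$. First,
\begin{align}
\|u-\bar u\|_2+\|H(u)-\bar\varphi\|_\infty&\le c_1(r_H(u)+b),\label{E4.3}\\
r_H(u)+\|H(u)-\bar\varphi\|_\infty&\le c_1(\|u-\bar u\|_2+b).\label{E4.4}
\end{align}
Second, if $\|H(u)-\bar\varphi\|_\infty\le\rho\le\rho_1$, then \eqref{E4.1} has a unique solution and
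\begin{equation}\label{E4.5}
\|u^+-\bar u\|_\infty\le c_2\big(\rho\,\mu(2\rho)+D_H(u)\big).
\end{equation}
\end{lemma}

\begin{proof}
By the mean value theorem,
\[
\|H(u)-\bar\varphi-\bar K(u-\bar u)\|_\infty\le b+\eta\|u-\bar u\|_2,\qquad
\eta=\sup_{u'\in B_{\delta_1}}\|K_{u'}-\bar K\|_{\mathcal L(L^2,L^\infty)} .
\]
As $\psi$ is Lipschitz, this gives \eqref{E4.4}. With Lemma \ref{L2.4} it also gives
\[
\|u-\bar u\|_2\le c_0r_H(u)+C(b+\eta\|u-\bar u\|_2).
\]
Since $\eta\to0$ as $\delta_1\to0$, \eqref{E4.3} follows.

Let $2\rho_1$ be smaller than the distance between any two kinks, and suppose that $\|H(u)-\bar\varphi\|_\infty\le\rho\le\rho_1$. We have $K:=H'(u)=K_{u'}$, with $u'=u$ or $u'=a$. Define
\[
R=\psi(\hat p)-\frac1\kappa\chi_\JJ(\bar\varphi-\hat p)-\psi(\bar\varphi).
\]

\underline{Case 1.} Suppose $\dist(H(u)(x),\ZZ)>\rho$. Then $\hat p(x)=H(u)(x)$ and $\bar\varphi(x)$ lie in the same component of $\mathbb R\setminus\ZZ$, on which $\psi$ is affine. Thus $R(x)=0$, and $x\in\JJ$ if and only if $x\in\JJ_{\bar u}$.

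\underline{Case 2.} Suppose $\dist(H(u)(x),\ZZ)\le\rho$. Then $\hat p(x)\in\ZZ$, $x\notin\JJ$ and $|\hat p(x)-\bar\varphi(x)|\le2\rho$, so $|R(x)|\le2\rho/\kappa$. If moreover $\bar\varphi(x)\in\ZZ$, then $\hat p(x)=\bar\varphi(x)$ and $R(x)=0$.

Together, the two cases show that
\[
\JJ\subset\JJ_{\bar u}\qquad\text{and}\qquad\|R\|_1\le\frac{2\rho}\kappa\,\mu(2\rho).
\]
Since $L^2(\JJ_{\bar u})\subset C_{\bar u}$, condition \eqref{SSC} gives $\bar\lambda:=\lambda(\bar u,\chi_{\JJ_{\bar u}})>0$. By Lemma \ref{L2.5}, for small $\delta_1$ we have $\lambda(u',\chi_\JJ)\ge\bar\lambda/2$. Hence $M=M(u',\chi_\JJ)$ has a uniformly bounded inverse. Eliminating $p$ turns \eqref{E4.1} into an equation for $w$ with operator $M$, so the solution exists and is unique.

Put $v=w-\bar u-R$ and $\xi=H(u)+K(\bar u-u)-\bar\varphi+KR$. Then \eqref{E4.1} reads
\[
v=-\frac1\kappa\chi_\JJ(p-\bar\varphi),\qquad p-\bar\varphi=Kv+\xi .
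\]
Therefore $Mv=-\frac1\kappa\chi_\JJ\xi$, and $\|p-\bar\varphi\|_\infty\le C\|\xi\|_\infty$. By \eqref{E2.1}, $\|\xi\|_\infty\le D_H(u)+C\|R\|_1$. Finally $|u^+-\bar u|\le|p-\bar\varphi|/\kappa$, which proves \eqref{E4.5}.
\end{proof}

The hypothesis $\|H(u)-\bar\varphi\|_\infty\le\rho$ involves the unknown solution. Part (ii) of the next lemma rests on the observation that the tests \eqref{E4.2} enforce it, whatever the value of $\sigma$. We abbreviate $r_i=r_H(u_i)$.

\begin{lemma}\label{L4.2}
There are $\delta,C>0$ and integers $\sigma^*,l\ge1$ such that, in cases {\rm(I)} and {\rm(II)}, the following holds for every $u_0\in B_\delta$.

\noindent{\rm(i)} All the iterates belong to $B_{\delta_1}$, and $\sigma$ never exceeds $\sigma^*$. In particular, at most $\log_2\sigma^*$ trials fail.

\noindent{\rm(ii)} If a trial at $u_i$ and the next $l$ trials are all successful, then
\begin{equation}\label{E4.6}
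\|u_{i+1}-\bar u\|_\infty\le C\big(r_i\,\mu(Cr_i)+D_H(u_i)\big).
\end{equation}
\end{lemma}

\begin{proof}
In both cases $b\le c_3\varepsilon$ for a constant $c_3$. This is trivial in case (I). In case (II) it follows from Lemma \ref{L2.2} and from \eqref{E4.3} applied to $G$. A trial is made at $u$ only if $r:=r_H(u)>\sigma\varepsilon$. So, whenever a trial is made at $u\in B_{\delta_1}$,
\begin{equation}\label{E4.7}
b\le\frac{c_3r}{\sigma},\qquad\|u-\bar u\|_2+\|H(u)-\bar\varphi\|_\infty\le c_4r,\qquad c_4:=c_1(1+c_3).
\end{equation}

\underline{Step 1.} Consider a trial at $u\in B_{\delta_1}$ with $\sigma\ge8c_4$ and $\rho=\sigma r\le\rho_1$. By \eqref{E4.7}, $\|H(u)-\bar\varphi\|_\infty\le\rho/8$, so \eqref{E4.5} applies. We have $D_H(u)=o(r)$ in case (I) and $D_H(u)=b\le c_3r/\sigma$ in case (II). For fixed $\sigma$ and small $r$ it follows that $u^+\in B_{\delta_1}$, and \eqref{E4.4} gives
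\[
r_H(u^+)+\|H(u^+)-\bar\varphi\|_\infty\le c_5\Big(\sigma\mu(2\sigma r)+\frac1\sigma+o(1)\Big)r .
\]
Here $c_5$ does not depend on $\sigma$, and $o(1)\to0$ as $r\to0$, uniformly in $u$ and $a$. Fix a power of two $\sigma^*\ge\max\{4,8c_4,4c_5\}$. Then fix $r^*\in(0,\rho_1/\sigma^*]$ so small that, for $\sigma=\sigma^*$ and $r\le r^*$, the right-hand side is at most $r/2$. As $r/2\le\rho/8$, both tests in \eqref{E4.2} are passed. Thus every trial at $u\in B_{\delta_1}$ with $\sigma=\sigma^*$ and $r\le r^*$ is successful.

\underline{Step 2.} Any successful trial with $\sigma\le\sigma^*$ satisfies
\[
\|u^+-u\|_2\le r_H(u^+)+r_H(u)+\frac{|\Omega|^{1/2}}\kappa\|H(u^+)-H(u)\|_\infty\le c_6r
\]
and halves the residual. So, while $\sigma\le\sigma^*$, we have $r_i\le r_0$ and $\|u_i-u_0\|_2\le2c_6r_0$. Moreover $r_0=\|\Phi(u_0)\|_2\le c_1\delta$. Choose $\delta$ with $c_1\delta\le r^*$ and $(1+2c_1c_6)\delta\le\delta_1$. Then the iterates stay in $B_{\delta_1}$. By Step 1, $\sigma$ is no longer doubled once it reaches $\sigma^*$. This proves (i).

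\underline{Step 3.} Choose $l$ with $2^{-l}c_4\le1/2$. The trials in (ii) are made at $u_i,\dots,u_{i+l}$ with the same $\sigma\ge1$. By \eqref{E4.2}, and by \eqref{E4.7} at $u_{i+l}$,
\[
\|H(u_i)-\bar\varphi\|_\infty\le\sum_{j=0}^{l-1}\frac\sigma4\,r_{i+j}+c_4r_{i+l}\le\frac\sigma2\,r_i+\frac12\,r_i\le\sigma r_i .
\]
Hence \eqref{E4.5} holds with $\rho=\sigma r_i\le\sigma^*r_i\le\rho_1$, and this is \eqref{E4.6}.
\end{proof}

\begin{theorem}\label{T4.3}
Let $\bar u$ be stationary and satisfy \eqref{SSC}. There are $\delta,C>0$ such that, for every $u_0\in B_\delta$, Algorithm \ref{Alg1} with $H=G$ and $\varepsilon=0$ either stops at $\bar u$ or converges to $\bar u$. Only finitely many trials fail. For large $i$, with $e_i=\|u_i-\bar u\|_2$,
\[
\|u_{i+1}-\bar u\|_\infty\le C\big(e_i\,\mu(Ce_i)+D(u_i)\big)=o(e_i).
\]
In particular, the convergence is superlinear in $L^q(\Omega)$ for every $q\in[2,\infty]$. If {\rm(A4)} holds and $\mu(t)=O(t^s)$ for some $s\in(0,1]$, it has order $1+s$.
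\end{theorem}

\begin{proof}
By Lemma \ref{L4.2}(i), \eqref{E4.3} and \eqref{E4.4}, we have $e_i\le c_1r_i\le2^{-i}c_1r_0$ and $r_i\le c_1e_i$. If the loop ends, then $r_i=0$ and $u_i=\bar u$. Otherwise all the trials are eventually successful, and we apply \eqref{E4.6} and Lemma \ref{L2.2}.
\end{proof}

Next we obtain the quadratic rate with no condition on $\mu$.

\begin{theorem}\label{T4.4}
Assume {\rm(A4)}, and let $\bar u$ be stationary and satisfy \eqref{SSC}. There are $\delta,C>0$ such that
\begin{equation}\label{E4.8}
\|\NN(a)-\bar u\|_\infty\le C\|a-\bar u\|_2^2\qquad\forall a\in B_\delta .
\end{equation}
Hence the iteration $u_{k+1}=\NN(u_k)$ converges quadratically in $L^q(\Omega)$ for every $q\in[2,\infty]$, from every $u_0$ close to $\bar u$ in $L^2(\Omega)$. If $r=\|\Phi(a)\|_2>0$, the number of linear systems \eqref{E4.1} needed to compute $\NN(a)$ is at most
\[
C\Big(1+\frac{|\log r|}{|\log\mu(Cr)|}\Big),
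\]
where the quotient is zero if $\mu(Cr)=0$. This number is always $o(|\log r|)$, and it is bounded if $\mu(t)=O(t^s)$ for some $s>0$.
\end{theorem}

\begin{proof}
The last iterate $u_i$ belongs to $B_{\delta_1}$ and satisfies $r_i\le\sigma^*r^2$. By \eqref{E4.3} and the bounds $b\le c_3r^2$ and $r\le c_1\|a-\bar u\|_2$,
\begin{equation}\label{E4.9}
\|G_a(u_i)-\bar\varphi\|_\infty\le c_1(\sigma^*+c_3)r^2\le C\|a-\bar u\|_2^2 .
\end{equation}
This implies \eqref{E4.8}.

It remains to count the trials. At most $\log_2\sigma^*$ of them fail, and at most $l(1+\log_2\sigma^*)$ successful ones are not covered by Lemma \ref{L4.2}(ii). For the others, \eqref{E4.6} and \eqref{E4.4} give
\[
r_{i+1}\le C\big(\mu(Cr)\,r_i+r^2\big),\qquad\text{with }C\ge1 .
\]
Once the residual is below $2Cr^2$, a bounded number of successful trials ends the loop. As long as $r_{i+1}>2Cr^2$, the last inequality yields $r_{i+1}\le2C\mu(Cr)r_i\le\mu(Cr)^{1/2}r_i$, provided $\delta$ is small. The residuals decrease from $r_0=r$, so this happens at most $2|\log r|/|\log\mu(Cr)|$ times.
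\end{proof}

Since $\NN$ is defined everywhere, the usual combination with a descent step removes the need for a good initial point.

\begin{algorithm2e}[ht]
\caption{Globalized method to solve \Pb.}\label{Alg2}
\DontPrintSemicolon
Choose $u_0\in\uad$ and set $k=0$.\;
\While{$\Phi(u_k)\ne0$}{
\eIf{$J(\NN(u_k))\le J(u_k)-\|\Phi(u_k)\|_2^3$}{
Set $u_{k+1}=\NN(u_k)$.\;
}{
Set $u_{k+1}=u_k-t\,\Phi(u_k)$, with the largest $t\in\{1,\frac12,\frac14,\dots\}$ such that $J(u_{k+1})\le J(u_k)-\frac{\kappa t}4\|\Phi(u_k)\|_2^2$.\;
}
Set $k=k+1$.\;
}
\end{algorithm2e}

\begin{theorem}\label{T4.5}
Assume {\rm(A4)}, and let $u_0\in\uad$ be such that $\{u\in\uad:J(u)\le J(u_0)\}$ is bounded in $L^2(\Omega)$. Then Algorithm \ref{Alg2} is well defined. Either it stops at a stationary point, or $\{u_k\}$ is relatively compact in $L^2(\Omega)$ and all its accumulation points are stationary. If an accumulation point $\bar u$ satisfies \eqref{SSC}, the whole sequence converges to $\bar u$ and, for large $k$,
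\[
u_{k+1}=\NN(u_k)\qquad\text{and}\qquad\|u_{k+1}-\bar u\|_\infty\le C\|u_k-\bar u\|_2^2 .
\]
\end{theorem}

The level set is bounded, for instance, if $\alpha$ and $\beta$ are finite or if $L$ is bounded from below.

\begin{proof}
Let $P(u)=\frac\kappa2\|u\|_2^2+\gamma\|u\|_1$. Since $G$ is Lipschitz on bounded sets, for $u,w$ in a bounded set we have
\begin{equation}\label{E4.10}
J(w)-J(u)\le(\varphi_u,w-u)+P(w)-P(u)+C\|w-u\|_2^2 .
\end{equation}
By the definition of $\psi$ and the strong convexity of $P$,
\begin{equation}\label{E4.11}
(p,\psi(p)-u)+P(\psi(p))-P(u)\le-\frac\kappa2\|\psi(p)-u\|_2^2
\end{equation}
for all $p\in L^2(\Omega)$ and $u\in\uad$. For $u\in\uad$ and $t\in[0,1]$, the control $u-t\Phi(u)=(1-t)u+t\psi(\varphi_u)$ is admissible. From \eqref{E4.10}, the convexity of $P$, and \eqref{E4.11} with $p=\varphi_u$, we get
\[
J(u-t\Phi(u))\le J(u)-\Big(\frac{\kappa t}2-Ct^2\Big)\|\Phi(u)\|_2^2 .
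\]
So the step sizes exist and are bounded away from zero on the level set. As $J$ is bounded on that set, $\Phi(u_k)\to0$. The sequence $\{\varphi_{u_k}\}$ is bounded in $H_0^1(\Omega)$. Hence $u_k=\psi(\varphi_{u_k})+\Phi(u_k)$ is relatively compact in $L^2(\Omega)$, and its accumulation points are zeros of $\Phi$.

Let an accumulation point $\bar u$ satisfy \eqref{SSC}, and let $e_k=\|u_k-\bar u\|_2$ be small. By \eqref{E4.9}, $w=\NN(u_k)$ has the form $\psi(p)$ with $\|p-\bar\varphi\|_\infty\le Ce_k^2$. Using \eqref{E4.10} and \eqref{E4.11} with $u=\bar u$, we obtain
\[
J(w)-J(\bar u)\le(\bar\varphi-p,w-\bar u)+C\|w-\bar u\|_2^2\le Ce_k^4 .
\]
On the other hand, $J(u_k)-J(\bar u)\ge\frac\nu2e_k^2$ by Theorem \ref{T2.3}, and $\|\Phi(u_k)\|_2^3\le Ce_k^3$. So, if $e_k$ is small enough, $\NN(u_k)$ is accepted and \eqref{E4.8} gives $e_{k+1}\le e_k/2$. Some $e_k$ is this small, and the theorem follows by induction.
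\end{proof}

\section{Computational remarks and two examples}
\label{S5}

A trial has the same linear algebra as a step of the standard method. System \eqref{E4.1} fixes $w=\psi(\hat p)$ outside $\JJ$. On $\JJ$ it leaves an equation for the self-adjoint operator $\kappa\,\mathrm{Id}+\chi_\JJ H'(u)\chi_\JJ$, and one application of this operator costs two linear elliptic solves. A trial may also be declared unsuccessful when the conjugate gradient method detects nonpositive curvature. The proofs are unaffected, because the operator is positive definite in the trials of Step 1 of Lemma \ref{L4.2}. During the computation of $\NN(a)$ the state equation is solved only once, and all the linear equations involve $A+f_y(\cdot,y_a)$ or its adjoint. We have not carried out numerical tests. The two examples below are analytic and concern the standard method \eqref{E3.2}.

In both of them $\Omega=(0,1)$, $Ay=-y''$, $f=0$, $\kappa=1$ and
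\[
L(x,y)=\frac m2\,y^2-\bar\varphi''(x)\,y,
\]
where $m$ is a constant and $\bar\varphi\in C^\infty[0,1]$ vanishes at $0$ and $1$. With $S=A^{-1}$ we have $\varphi_u=\bar\varphi+mS^2u$. Since $G$ is affine, \eqref{E3.2} becomes
\begin{equation}\label{E5.1}
u_{k+1}=\psi(\varphi_{u_k})-\theta_k\,(\varphi_{u_{k+1}}-\varphi_{u_k}).
\end{equation}
Let $d(x)=x(1-x)$. The Green function of $A$ lies between $d(x)d(x')$ and $\min\{d(x),d(x')\}$. Therefore the kernel $\mathcal K$ of $S^2$, which is continuous, satisfies
\begin{equation}\label{E5.2}
\frac1{30}\,d(x)d(x')\le\mathcal K(x,x')\le d(x)d(x'),\qquad\mathcal K\Big(\frac12,\frac12\Big)=\frac1{48}.
\end{equation}

\paragraph*{Example 1} \emph{Condition \eqref{SSC} does not imply the local convergence of \eqref{E3.2}.}
Let $\gamma=\beta=-\alpha=1$, so that $\II=(-2,-1)\cup(1,2)$. For a small $h>0$, put $m=-c$ with $c=32/h$, and
\[
W=(\tfrac12-3h,\tfrac12+3h),\quad E_1=[\tfrac12-2h,\tfrac12-h],\quad E_2=[\tfrac12+h,\tfrac12+2h].
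\]
Choose $\bar\varphi$ with $|\bar\varphi|\le1$, $\{\bar\varphi=-1\}=E_1$ and $\{\bar\varphi=1\}=E_2$. Then $\bar u=0$ is stationary, and $C_{\bar u}=\{v_1-v_2:0\le v_i\in L^2(E_i)\}$.

Write $\lambda(E)=\lambda(\bar u,\chi_E)$. For small $h$ we have $0.9\le48\mathcal K\le1.1$ on $W\times W$. Hence, for $E\subset W$,
\[
\lambda(E)>0\ \text{ if }|E|\le\tfrac43h,\qquad\lambda(E)<0\ \text{ if }|E|\ge2h .
\]
For $v=v_1-v_2\in C_{\bar u}\setminus\{0\}$ we get
\[
F''(\bar u)v^2=F''(\bar u)v_1^2+F''(\bar u)v_2^2+2c\,(S^2v_1,v_2)>0 .
\]
So \eqref{SSC} holds and $\bar u$ is a strict local solution.

\underline{A trapping set.} Let $\eta=c^{-1/2}$ and $V=\{d<\eta\}$, so that $|V|\le4\eta$. Consider the open set
\[
\mathcal U=\{u\in L^2(\Omega):\varphi_u>2\text{ in }\Omega\setminus V\}.
\]
If $u_k\in\mathcal U$, then $\theta_k$ vanishes outside $V$, and $\lambda(u_k,\theta_k)\ge1-c\int_Vd^2\ge1-4\eta>0$. So $u_{k+1}$ is well defined, and it equals $-1$ outside $V$. Put $\ell=\int_Vd\,|u_{k+1}|$. Since $|\varphi_{u_k}|\le2$ where $\theta_k\ne0$, \eqref{E5.1} and \eqref{E5.2} give $|u_{k+1}|\le4+c\eta(\frac16+\ell)$ in $V$. Thus $\ell\le16\eta^2+4\eta(\frac16+\ell)$, and $\ell=O(\eta)$. Outside $V$ we then have, for small $h$,
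\[
\varphi_{u_{k+1}}\ge-1+c\,d\,\Big(\frac1{30}\int_{\Omega\setminus V}d-\ell\Big)\ge-1+\frac{\sqrt c}{200}>2 .
\]
So iterates that enter $\mathcal U$ remain there, and from the next one on they satisfy $\|u_k-\bar u\|_2\ge1/2$. We now fix such an $h$.

\underline{The initial points.} Take nonnegative functions $\omega_1,\omega_2\in C_c^\infty(W)$ with disjoint supports, such that $\omega_1>0$ on $E_1$ and $\{\omega_2>0\}$ is the interior of $E_2$. For $t\in E_2$ and $\epsilon>0$, let
\[
\zeta_t(x)=-\omega_1(x)+(x-t)\omega_2(x),\qquad u^t=-\frac\epsilon c\,\zeta_t'''',
\]
so that $\varphi_{u^t}=\bar\varphi+\epsilon\zeta_t$. The set $O=\{\bar\varphi-\epsilon\omega_1<-1\}$ is an open neighborhood of $E_1$, and $|O|\le\frac43h$ for small $\epsilon$. For all small $\epsilon$ outside a countable set, $\{\varphi_{u^t}\in\ZZ\}$ is null for every $t$. Then the only element of $\Theta(u^t)$ is the characteristic function of $\JJ_t=O\cup(t,\frac12+2h)$.

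The function $t\mapsto\lambda(\JJ_t)$ is continuous, negative at the left end of $E_2$ and positive at the right end. Let $t_0$ be its largest zero. For $u_0=u^t$, equation \eqref{E5.1} reads
\[
u_1-c\,\chi_{\JJ_t}S^2u_1=-g,\qquad g=(\bar\varphi+1)\chi_O\ge0,\quad g\not\equiv0 .
\]
Let $\phi\ge0$ be a principal eigenfunction of $\chi_{\JJ_t}S^2\chi_{\JJ_t}$, normalized by $\sup\phi=1$. The bounds for $\mathcal K$ on $W\times W$ give $\phi\ge1/2$ in $\JJ_t$. Testing with $\phi$, we find
\[
\lambda(\JJ_t)\,(u_1,\phi)=-(g,\phi)\le-\tfrac12\|g\|_1<0 .
\]
For $t=t_0$, the Newton equation therefore has no solution. For $t>t_0$, the Neumann series shows that $u_1\le0$, and the inequality shows that $\|u_1\|_1\to\infty$ as $t\downarrow t_0$. By \eqref{E5.2}, $u_1\in\mathcal U$ when $t>t_0$ is close to $t_0$. By Lemmas \ref{L3.1} and \ref{L2.5}, this remains true for all $u_0$ in a neighborhood of $u^t$ and all $\theta_0\in\Theta(u_0)$.

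Finally, $u^t\to\bar u$ as $\epsilon\to0$, uniformly in $t$. So every ball $B_\delta$ contains a nonempty open set of initial points from which \eqref{E3.2} is well defined and $\|u_k-\bar u\|_2\ge1/2$ for all $k\ge2$, for any choice of $\theta_k$. Theorems \ref{T4.3} and \ref{T4.4} apply to this problem.

\paragraph*{Example 2} \emph{Under the hypotheses of \cite{CM}, the standard method need not have any order greater than one.}
Let $\gamma=\alpha=0$, $\beta=\infty$, $m=1$ and $\bar\varphi=d\,\phi$, where $\phi(x)=\exp(-(x-\frac12)^{-2})$. The data are smooth, the problem is strongly convex, its solution is $\bar u=0$, and strict complementarity holds. Start from a small constant $u_0=-\epsilon<0$, and take $\theta_k=\chi_{\JJ_k}$ with $\JJ_k=\{\varphi_{u_k}<0\}$. Put $a_0=\epsilon/6$ and $a_{k+1}=\int_{\JJ_k}d^2\phi$. We claim that $a_k\le a_0$ and
\begin{equation}\label{E5.3}
\frac{a_k}{60}\,d\le-S^2u_k\le2a_kd .
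\end{equation}
For $k=0$ this follows from \eqref{E5.2}. If it holds for $k$, then
\[
\{\phi<a_k/60\}\subset\JJ_k\subset\{\phi<2a_k\}.
\]
For small $\epsilon$ this gives $\int_{\JJ_k}d^2\le\frac1{120}$ and $a_{k+1}\le a_k$. By \eqref{E5.1}, $u_{k+1}=-\chi_{\JJ_k}(\bar\varphi+S^2u_{k+1})$. With \eqref{E5.2} we get $\int_\Omega d\,|u_{k+1}|\le2a_{k+1}$, which yields the upper bound in \eqref{E5.3} for $k+1$. The lower bound follows from
\[
-S^2u_{k+1}=S^2(\chi_{\JJ_k}\bar\varphi)+S^2(\chi_{\JJ_k}S^2u_{k+1})\ge\Big(\frac1{30}-\frac2{120}\Big)a_{k+1}d .
\]
This proves the claim.

The measure of $\{\tau/2<\phi<\tau\}$ is of order $|\log\tau|^{-3/2}$ as $\tau\to0$. Hence $a_{k+1}\ge C^{-1}a_k|\log a_k|^{-3/2}$, and so $|\log a_k|=O(k^2)$. By \eqref{E5.2} and \eqref{E5.3},
\[
\|u_k-\bar u\|_1\ge\frac{a_k}{60}\ge e^{-Ck^2}\qquad\forall k\ge1 .
\]
Convergence of any order greater than one would give a doubly exponential decay, so it does not take place in any space $L^q(\Omega)$. The iteration of Theorem \ref{T4.4} converges quadratically for this problem.

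\end{document}
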